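\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\epsilon}
\newcommand{\nbits}{\{\pm 1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conc}{\operatorname{conc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cE}{\mathcal{E}}

\title{Optimal anti-concentration in most directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
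We find the asymptotically optimal form of Rao and Yehudayoff's theorem on
anti-concentration in most directions. For example, fix $0<p<1/2$, and let
$X$ and $Y$ be independent and uniform in sets $A,B\subseteq\nbits^n$ with
$|A||B|\geq 2^{(1+H(p))n}$. Then no value of $\ip{X}{Y}$ has probability
above $(1+o(1))\sqrt{2/(\pi p(1-p)n)}$, and the constant is best possible.
The general theorem holds in every two-cube, and stays sharp when $|A||B|$
exceeds $2^n$ by only a polynomial factor. We also remove the logarithmic
loss from Rao and Yehudayoff's Hal\'asz-type bounds, confirming their
conjecture, and give applications to set systems and subspaces.
\end{abstract}

\maketitle

\section{Introduction}

A random variable is anti-concentrated if none of its values is likely.
The model result is due to Erd\H{o}s~\cite{Erdos}, who sharpened a lemma of
Littlewood and Offord~\cite{LO}. If $x\in\R^n$ has $r$ non-zero coordinates
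and $Y$ is uniform in $\nbits^n$, then each value of $\ip{x}{Y}$ has
probability at most
$$\rho_r=2^{-r}\binom{r}{\lfloor r/2\rfloor}
=\big(1+O(\tfrac1r)\big)\sqrt{\frac{2}{\pi r}} .$$

Suppose now that $Y$ is uniform in an arbitrary non-empty set
$B\subseteq\nbits^n$, and write
$$\conc_B(x)=\max_k\Pr_Y[\ip{x}{Y}=k].$$
Some directions must be excluded, since $B$ may lie in a hyperplane. The
natural unit for counting them is $2^n/|B|$. For instance, Ahlswede,
El~Gamal and Pang~\cite{AEP} showed that if the inner product is constant on
$A\times B\subseteq\nbits^n\times\nbits^n$, then $|A|\leq 2^n/|B|$. In their
work on the gap-hamming problem, Chakrabarti and Regev~\cite{CR} showed that
for very large $A$ and $B$ the inner product is not concentrated in a short
interval around zero (see also~\cite{Sherstov,Vidick}). Rao and Yehudayoff
then obtained a point-wise bound.

\begin{theorem*}[Rao and Yehudayoff~\cite{RY,RY2}]
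Given $\beta,\delta>0$, there is $C>0$ such that whenever $|B|=2^{\beta n}$,
at most $2^{n(1-\beta+\delta)}$ directions $x\in\nbits^n$ have
$\conc_B(x)>C/\sqrt n$.
\end{theorem*}

The constant $C$ that comes out of their proof is at least exponential in
$1/\delta$. They also considered directions in a \emph{two-cube}, that is, a
set $Q=\prod_{j=1}^n\{u_j,u_j+d_j\}\subset\Z^n$ with non-zero
\emph{differences} $d_1,\ldots,d_n$. There they proved the weaker bound
$C\sqrt{\ln(n)/n}$, and conjectured that the logarithm can be removed.

What is the true trade-off between the number of excluded directions and the
concentration in the remaining ones? Our main result determines it, with the
right constant.

\begin{theorem}\label{thm:main}
For every $\eps>0$, the following holds for all large enough $n$. Let
$Q\subset\Z^n$ be a two-cube, let $B\subseteq\nbits^n$ be non-empty, and let
$1\leq r\leq n/2$ be an integer. For all but $\binom nr 2^n/|B|$ directions
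$x\in Q$,
$$\conc_B(x)\leq(1+\eps)\frac{\rho_r}{\sqrt{1-r/n}} .$$
\end{theorem}

Let $H$ be the binary entropy function. Taking $r=\lfloor pn\rfloor$, so that
$\binom nr\leq2^{H(p)n}$, we get the optimal constant in the theorem of Rao
and Yehudayoff.

\begin{corollary}\label{cor:main}
Fix $0<\delta<\beta\leq1$, and let $p\in(0,\frac12)$ satisfy $H(p)=\delta$.
If $|B|=2^{\beta n}$, then for all but $2^{n(1-\beta+\delta)}$ directions $x$
in any two-cube,
$$\conc_B(x)\leq(1+o(1))\sqrt{\frac{2}{\pi p(1-p)n}} .$$
\end{corollary}

The constant does not depend on $\beta$, and it has order
$\sqrt{\log(1/\delta)/\delta}$ for small $\delta$. At the other end of the
range, when $r$ is bounded, even fewer directions need to be excluded.

\begin{theorem}\label{thm:few}
For every integer $r\geq1$ and every $\eps>0$, there is $C>0$ with the
following property. For every two-cube $Q\subset\Z^n$ and every non-empty
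$B\subseteq\nbits^n$, all but $Cn^{r-1}2^n/|B|$ directions $x\in Q$ satisfy
$\conc_B(x)\leq\rho_r+\eps$.
\end{theorem}

For $r=1$ and $Q=\nbits^n$, this follows from Lindsey's lemma (see~\cite{CG}).

Three examples show that these results are sharp. First, let $Q=\{0,1\}^n$
and $B=\nbits^n$. Every direction with at most $r$ ones has
$\conc_B(x)\geq\rho_r$. So Theorem~\ref{thm:main} is sharp for $r=o(n)$, and
neither $\rho_r$ nor $n^{r-1}$ can be lowered in Theorem~\ref{thm:few} when
$r$ is odd. Even $r$ adds nothing to that theorem, since then
$\rho_r=\rho_{r-1}$.

The second example lies in the hypercube $Q=\nbits^n$. It is a two-block
version of an example in~\cite{RY2}; compare also~\cite{AF}. Split the
coordinates into blocks of sizes $n_1$ and $n_2$, and ignore rounding. Let
$B$ consist of the strings that are balanced on the first block and have
$pn_2$ minus signs on the second. Define $A$ in the same way with the blocks
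exchanged. Then $|A||B|=2^{(1+H(p)-o(1))n}$, and the choice of $n_1$ gives
$|B|=2^{(\beta+o(1))n}$ for any desired $\beta\in[H(p),1]$. For each $x\in A$,
the variable $\ip{x}{Y}/4$ is a translate of a sum of two independent
hypergeometric variables of total variance $(1+o(1))p(1-p)n/4$. By the local
limit theorem,
$$\conc_B(x)=(1+o(1))\sqrt{\frac{2}{\pi p(1-p)n}} .$$
Increasing $p$ slightly shows that Corollary~\ref{cor:main} is sharp for all
$\beta$ and $\delta$, and that Theorem~\ref{thm:main} is sharp when
$r/n\to p\in(0,\frac12)$.

Third, if $B$ is the set of strings with an even number of minus signs, then
every $x\in\nbits^n$ has $\conc_B(x)=(2+o(1))\rho_n$. This matches
Theorem~\ref{thm:main} when $r/n\to\frac12$.

\medskip

Better bounds hold when the differences have little additive structure. For
$J\subseteq[n]$, let $E_\ell(J)$ be the number of choices of $2\ell$ signs and
of indices $j_1,\ldots,j_{2\ell}\in J$ for which
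$\pm d_{j_1}\pm\cdots\pm d_{j_{2\ell}}=0$. When $B$ is the whole cube,
Hal\'asz~\cite{Halasz} bounded the concentration probability in terms of such
counts. The same bound holds for every $B$, in most directions.

\begin{theorem}\label{thm:halasz}
There is an absolute constant $C$ such that for every two-cube
$Q\subset\Z^n$, every non-empty $B\subseteq\nbits^n$ and every integer
$1\leq r\leq n/2$, all but $\binom nr2^n/|B|$ directions $x\in Q$ satisfy
$$\conc_B(x)\leq\inf_{\ell\geq1}\frac{C^\ell E_\ell([n])}{r^{2\ell+1/2}} .$$
\end{theorem}

In the setting of Corollary~\ref{cor:main}, this gives $O(n^{-1.5})$ when the
differences are distinct, and $O(n^{-2.5})$ when $E_2([n])=O(n^2)$ (the weak
Sidon sets of~\cite{RY}). Thus the factor $\sqrt{\ln n}$ can be deleted from
all three parts of~\cite[Theorem~2]{RY}, as conjectured there. If the lack of
structure is inherited by subsets, we also get the right dependence on
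$\delta$.

\begin{theorem}\label{thm:sidon}
For every integer $\ell\geq1$ and every $K>0$, there is $C>0$ with the
following property. Let $n\geq2$ and $m\geq(\log n)^{12}$. Let $Q\subset\Z^n$
be a two-cube with $E_\ell(J)\leq K|J|^\ell$ for all $J\subseteq[n]$, and let
$B\subseteq\nbits^n$ be non-empty. Then all but $2^{n+m}/|B|$ directions
$x\in Q$ satisfy $\conc_B(x)\leq Cm^{-\ell-1/2}$.
\end{theorem}

With $m=\delta n$, the bound is $C(\delta n)^{-1.5}$ for distinct differences,
and $C(\delta n)^{-2.5}$ when the differences form a Sidon set, where $C$ is
absolute. Both are sharp up to the value of $C$. To see this, let
$B=\nbits^n$ and $Q=\prod_j\{0,d_j\}$, where the first $m+1$ differences are
$O(m)$ and $O(m^2)$ respectively, and apply Chebyshev's inequality to the
directions supported on these coordinates.

\subsubsection*{The proof.}
Let $X$ be a random bad direction. Following~\cite{RY}, we reveal $Y$ from
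left to right and $X$ from right to left. Everything is then expressed
through one random variable $V$, the sum over the coordinates of the product
of the two conditional variances. Section~\ref{sec:var} gives a sharp lower
bound on $V$ in terms of $|A||B|$. It uses R\'enyi entropy in place of the
encoding arguments of~\cite{RY}.

Section~\ref{sec:fourier} treats large $r$. It shows that near the origin the
Fourier transform decays at least as fast as that of a Gaussian with variance
$V/16$. The two opposite inductions, and the use of strict convexity of
$t\mapsto t^{1+\nu}$, come from~\cite{RY}. There, each coordinate contributes
only a $\nu$ fraction of its share of the decay, which causes the logarithmic
loss. We show that at small angles it contributes essentially its full share.

For bounded $r$ the Gaussian approximation is too crude, and
Section~\ref{sec:few} takes a different route. We find $r$ coordinates in
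which one vector takes a very unlikely value while the other is nearly
unbiased. A potential function shows that each of them acts like one summand
in Erd\H{o}s's theorem. Finally, Section~\ref{sec:halasz} combines the Fourier
estimate with Hal\'asz's method.

\begin{remark*}
As observed in~\cite{RY}, such results extend to real two-cubes. Apply a
$\mathbb{Q}$-linear map $\R\to\mathbb{Q}$ that vanishes on no difference, and
clear denominators.
\end{remark*}

\subsection*{Applications}

\subsubsection*{Set Systems}
Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} proved sharp bounds on the
number of disjoint pairs between two families of subsets of $[n]$, and raised
the analogous problem for other intersection sizes. They showed that if two
families of size $m$ have $cm^2$ pairs with the same intersection size, for a
fixed $c>0$, then $m\leq2^{(1/2+o(1))n}$. Theorem~\ref{thm:few}, in the
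averaged form described in Section~\ref{sec:var}, gives the exact order. If
$\rho_{2t+1}<c\leq\rho_{2t}$, then the largest possible $m$, over all
intersection sizes, is $\Theta(2^{n/2}n^t)$. The lower bound is the
construction of Alon and Frankl~\cite{AF}: take the sets with $t$ elements in
the first half of $[n]$, and the sets with $t$ elements in the second half.

\subsubsection*{Subspaces}
Let $B$ correspond to a subspace of $\F_2^n$ of dimension $0.51n$, and let
$x$ have no zero coordinates. It is shown in~\cite{RY2} that
$\conc_B(x)=O(\sqrt{\ln(n)/n})$, by noting that the $|B|$ signings of $x$ by
elements of $B$ lie in a two-cube and have the same concentration. With
Theorem~\ref{thm:main}, this argument gives the optimal $O(1/\sqrt n)$.

\section{Entropy and Variance}\label{sec:var}

It is convenient to work with bits. If $x_j=u_j+d_j\xi_j$ and
$y_j=2\zeta_j-1$, then
$$\ip{x}{y}=2\Big(\sum_ju_j\zeta_j+\sum_jd_j\xi_j\zeta_j\Big)-\sum_jx_j .$$
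So, from now on, $X$ and $Y$ are independent and uniform in sets
$A,B\subseteq\{0,1\}^n$, the $d_j$ are non-zero integers, $b:B\to\Z$ is
arbitrary, and
$$Z=b(Y)+\sum_jd_jX_jY_j,\qquad\Gamma=\E_X\max_k\Pr_Y[Z=k].$$
We prove each theorem in an averaged form: if $|A|$ is at least the stated
number of exceptions, then $\Gamma$ is at most the stated bound. This
suffices, since otherwise the set $A$ of directions that violate the bound
would give a contradiction. Throughout, $\log$ is to base two.

The \emph{state} at coordinate $j$ is the pair $(X_{>j},Y_{<j})$. It
determines the numbers
$$v_j=4\Var(Y_j\mid Y_{<j}),\qquad w_j=4\Var(X_j\mid X_{>j}),\qquad
\sigma_j=v_jw_j,$$
which lie in $[0,1]$. Conditioned on the state, $X$ and $Y$ remain
independent. Let
$$V=\sum_j\sigma_j\qquad\text{and}\qquad S_j=b(Y)+\sum_{h\geq j}d_hX_hY_h .$$
We will twice use the following case of the Cauchy--Schwarz inequality. For a
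random bit $\xi$ and $t_0,t_1\geq0$,
\begin{equation}\label{eq:cs}
\E[t_\xi^2]\geq\Var(\xi)(t_0+t_1)^2 .
\end{equation}

For $0<s<1$, define $G_s:[0,1]\to\R$ by
$$G_s(4p(1-p))=\ln\big(p^{1-s}+(1-p)^{1-s}\big).$$
Up to scaling, this is the R\'enyi entropy of a bit as a function of its
variance. The next claim is proved in Appendix~\ref{sec:app}.

\begin{claim}\label{clm:G}
The function $G_s$ is increasing and concave, and for all $v,w\in[0,1]$,
$$G_s(v)+G_s(w)\leq s\ln2+G_s(vw).$$
\end{claim}

\begin{lemma}\label{lem:renyi}
For every $0<s<1$,
$$\E\exp\Big(-\sum_jG_s(\sigma_j)\Big)\leq\Big(\frac{2^n}{|A||B|}\Big)^s .$$
\end{lemma}

\begin{proof}
Let $P_j$ be the probability, given $Y_{<j}$, of the value taken by $Y_j$.
Then $\E[P_j^{-s}\mid Y_{<j}]=e^{G_s(v_j)}$, so
$\prod_jP_j^{-s}e^{-G_s(v_j)}$ has mean one. As $\prod_jP_j=1/|B|$, we get
$\E\exp(-\sum_jG_s(v_j))=|B|^{-s}$. Likewise,
$\E\exp(-\sum_jG_s(w_j))=|A|^{-s}$. Multiply the two identities, and use
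independence and Claim~\ref{clm:G}.
\end{proof}

\begin{lemma}\label{lem:V}
If $|A||B|\geq2^n\binom nr$ with $1\leq r\leq n/2$, then for
$0<\eps\leq\frac12$,
$$\Pr\big[V\leq4(1-\eps)r(1-\tfrac rn)\big]\leq\sqrt{8r}\,e^{-\eps^2r/24} .$$
\end{lemma}

\begin{proof}
Let $u=r/n$, $p=(1-\eps)u$ and $t=(p+u)/2$. On the event in question
$V\leq4p(1-p)n$, so Claim~\ref{clm:G} gives
$\sum_jG_s(\sigma_j)\leq nG_s(4p(1-p))$. By Lemma~\ref{lem:renyi} and Markov's
inequality, the event has probability at most
\begin{equation}\label{eq:markov}
\binom nr^{-s}\exp\big(nG_s(4p(1-p))\big).
\end{equation}
Let $\varphi(z)=\ln\frac{1-z}{z}$, and choose $s$ by
$1-s=\varphi(t)/\varphi(p)$. Then $t=p^{1-s}/(p^{1-s}+(1-p)^{1-s})$, and hence
$$G_s(4p(1-p))=sH(t)\ln2-(1-s)\,\mathrm{KL}(t\|p),$$
where
$$\mathrm{KL}(t\|p)=t\ln\frac tp+(1-t)\ln\frac{1-t}{1-p}
=\int_p^t\frac{t-z}{z(1-z)}\,\mathrm{d}z\geq\frac{\eps^2u}{8}.$$
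On $[p,u]$, the function $|\varphi'|$ varies by a factor of at most two. So
$\varphi(p)-\varphi(t)\leq2(\varphi(t)-\varphi(u))\leq2\varphi(t)$, which
means that $1-s\geq\frac13$. Finally,
$\binom nr\geq2^{nH(u)}/\sqrt{8r}\geq2^{nH(t)}/\sqrt{8r}$;
see~\cite[Chapter~10]{MS}. Substitute these estimates
in~\eqref{eq:markov}.
\end{proof}

\section{Harmonic Analysis}\label{sec:fourier}

In this section we prove Theorem~\ref{thm:main} for large $r$. Let $\|\psi\|$
be the distance from $\psi$ to $2\pi\Z$. For a parameter $0<\nu\leq\frac12$,
set
$$q=1+\nu,\qquad q'=1+\frac1\nu,\qquad\kappa=\frac{(1-\nu)^3}{32},\qquad
\omega(\psi)=\min\{\|\psi\|,\nu^2\}.$$
The exponents $q$ and $q'$ are conjugate.

\subsection{A Single Coordinate}

\begin{lemma}\label{lem:one}
Let $\xi,\zeta$ be random bits with $w=4\Var(\xi)$ and $v=4\Var(\zeta)$. For
all $z_0,z_1\in\mathbb{C}$ and $\psi\in\R$, there are
$\lambda_0,\lambda_1\geq0$ such that
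$$\big|\E_\zeta[e^{i\psi a\zeta}z_\zeta]\big|^q
\leq\lambda_a\E_\zeta|z_\zeta|^q\quad\text{for }a\in\{0,1\},
\qquad\big(\E_\xi\lambda_\xi^{q'}\big)^{1/q'}\leq e^{-\kappa vw\omega(\psi)^2}.$$
\end{lemma}

\begin{proof}
We may assume that $\max\{|z_0|,|z_1|\}=1$. Suppose first that
$\min\{|z_0|,|z_1|\}\leq1-\nu$. The second derivative of $t^q$ is at least
$\nu$ on $(0,1]$, so
$$\E|z_\zeta|^q-(\E|z_\zeta|)^q\geq\frac\nu2\Var(|z_\zeta|)\geq\frac{v\nu^3}{8}.$$
Since $\E|z_\zeta|^q\leq1$ and $\kappa w\omega(\psi)^2\leq\nu^3/8$, we can
take $\lambda_0=\lambda_1=1-v\nu^3/8$.

In the remaining case, $|z_0z_1|\geq(1-\nu)(\E|z_\zeta|)^2$. Let $\alpha$ be
the phase of $z_1\overline{z_0}$, and let $t_a=\omega(\alpha+a\psi)$. The
triangle inequality gives $t_0+t_1\geq\omega(\psi)$. Since
$\sin^2(t_a/2)\geq(1-\nu)t_a^2/4$,
\begin{align*}
\big|\E[e^{i\psi a\zeta}z_\zeta]\big|^2
&=(\E|z_\zeta|)^2-v|z_0z_1|\sin^2\big(\tfrac{\alpha+a\psi}{2}\big)\\
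&\leq(\E|z_\zeta|)^2\big(1-(1-\nu)^2vt_a^2/4\big).
\end{align*}
Take $\lambda_a=\exp(-(1-\nu)^2vt_a^2/8)$. Then
$|\E[e^{i\psi a\zeta}z_\zeta]|\leq\lambda_a\E|z_\zeta|$. The first assertion
follows from $\lambda_a^q\leq\lambda_a$ and Jensen's inequality.

For the second, note that $q't_a^2/8\leq\nu$, and that
$e^{-y}\leq1-(1-\nu)y$ for $0\leq y\leq\nu$. Using~\eqref{eq:cs},
\[\E\lambda_\xi^{q'}\leq1-\frac{q'(1-\nu)^3v}{8}\E[t_\xi^2]
\leq1-q'\kappa vw\omega(\psi)^2\leq e^{-q'\kappa vw\omega(\psi)^2}.\qedhere\]
\end{proof}

\subsection{All Coordinates}

Define the following random function of the angle $\theta$:
$$D(\theta)=\sum_j\sigma_j\,\omega(d_j\theta)^2 .$$

\begin{lemma}\label{lem:all}
For every $\theta\in\R$,
$$\Big(\E_X\big|\E_Ye^{i\theta Z}\big|\Big)^{q^2}\leq\E_{X,Y}e^{-\kappa D(\theta)}.$$
\end{lemma}

\begin{proof}
Let $F_j=\E[e^{i\theta S_j}\mid X_{\geq j},Y_{<j}]$. Thus
$F_1=\E_Ye^{i\theta Z}$ and $|F_{n+1}|=1$. Fix the state at $j$. Let $z_a$ be
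the value of $F_{j+1}$ when $Y_j=a$, or zero if $Y_j=a$ is impossible. Then
$F_j=\E_{Y_j}[e^{i\theta d_jX_jY_j}z_{Y_j}]$. Lemma~\ref{lem:one} provides a
non-negative function $\Lambda_j$ of the state and of $X_j$ such that
$$|F_j|^q\leq\Lambda_j\E\big[|F_{j+1}|^q\bigm|X_{\geq j},Y_{<j}\big],\qquad
\E\big[\Lambda_j^{q'}\bigm|X_{>j},Y\big]\leq e^{-q'\kappa\sigma_j\omega(d_j\theta)^2}.$$
For fixed $X$, iterating the first inequality gives
$|F_1|^q\leq\E_Y\prod_j\Lambda_j$. For fixed $Y$, integrate out $X_1$, then
$X_2$, and so on. The second inequality gives
$$\E_X\Big[\Big(e^{\kappa D(\theta)}\prod_j\Lambda_j\Big)^{q'}\Big]\leq1 .$$
By H\"older's inequality,
$(\E_X\prod_j\Lambda_j)^q\leq\E_Xe^{-q\kappa D(\theta)}\leq\E_Xe^{-\kappa D(\theta)}$.
Two applications of Jensen's inequality finish the proof:
\[(\E_X|F_1|)^{q^2}\leq\Big(\E_Y\E_X\prod_j\Lambda_j\Big)^q
\leq\E_Y\Big[\Big(\E_X\prod_j\Lambda_j\Big)^q\Big]
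\leq\E_{X,Y}e^{-\kappa D(\theta)}.\qedhere\]
\end{proof}

Now let $\theta$ be uniform in $\R/2\pi\Z$. By Fourier inversion,
$\Gamma\leq\E_\theta\E_X|\E_Ye^{i\theta Z}|$. Lemma~\ref{lem:all} and
Jensen's inequality yield
\begin{equation}\label{eq:star}
\Gamma^{q^2}\leq\E_{X,Y}\E_\theta e^{-\kappa D(\theta)}.\tag{$\star$}
\end{equation}

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:few}]
Suppose that $|A||B|\geq2^n\binom nr$ and $r\geq32$. Set $\nu=r^{-1/5}$ and
$V_0=4(1-\nu)r(1-r/n)\geq r$. Each $d_j\theta$ is uniform in $\R/2\pi\Z$. So,
when $V\geq V_0$, convexity gives
$$\E_\theta e^{-\kappa D(\theta)}
\leq\sum_j\frac{\sigma_j}{V}\E_\theta e^{-\kappa V\omega(d_j\theta)^2}
=\E_\theta e^{-\kappa V\omega(\theta)^2}
\leq\frac{1}{\sqrt{4\pi\kappa V_0}}+e^{-\kappa\nu^4V_0}.$$
By~\eqref{eq:star} and Lemma~\ref{lem:V},
$$\Gamma^{q^2}\leq\frac{1}{(1-\nu)^2}\sqrt{\frac{2}{\pi r(1-r/n)}}
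+e^{-r^{1/5}/256}+\sqrt{8r}\,e^{-r^{3/5}/24}.$$
The right side has order $r^{-1/2}$, so raising it to the power $1/q^2$
multiplies it by $r^{O(\nu)}$. Hence, uniformly in $n$,
$$\Gamma\leq\big(1+O(r^{-1/5}\ln r)\big)\frac{\rho_r}{\sqrt{1-r/n}} .$$
This proves the theorem for $r\geq r_0(\eps)$. For each of the finitely many
smaller $r$, apply Theorem~\ref{thm:few} with error $\eps\rho_r$, and note
that $\binom nr\geq Cn^{r-1}$ for large $n$.
\end{proof}

\section{Very Few Bad Directions}\label{sec:few}

Here we prove Theorem~\ref{thm:few}. Let $k(x)$ be a most likely value of $Z$
given $X=x$. Let $\cE$ be the event $Z=k(X)$, so that $\Gamma=\Pr[\cE]$. We
split $\cE$ according to whether $V$ is large or bounded.

\subsection{Large Variance}

The event that $V$ is large need not be a rectangle, so we bound its
contribution directly. Let $\sT_d$ denote translation by $d$, that is,
$\sT_df(k)=f(k-d)$.

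\begin{lemma}\label{lem:large}
For all $\eps,L>0$, we have $\Pr[\cE,\ V>L]\leq\eps+128/(\eps^3L)$.
\end{lemma}

\begin{proof}
We start with a Nash-type inequality. If $\mu$ is a probability distribution
on $\Z$ and $d\neq0$, then
\begin{equation}\label{eq:nash}
\|\mu-\sT_d\mu\|_2^2\geq\|\mu\|_\infty^3/8 .
\end{equation}
Indeed, start at a point of mass $a=\|\mu\|_\infty$ and move in steps of $d$.
Within $2/a$ steps the mass drops to at most $a/2$, and~\eqref{eq:nash}
follows by Cauchy--Schwarz.

Let $\mu_j$ be the distribution of $S_j$ given $(X_{\geq j},Y_{<j})$. We claim
that, conditioned on the state at $j$,
\begin{equation}\label{eq:drop}
\E\big[\|\mu_{j+1}\|_2^2-\|\mu_j\|_2^2\big]
\geq\frac{\sigma_j}{128}\E\|\mu_j\|_\infty^3 .
\end{equation}
Both sides vanish if $v_j=0$. Otherwise, let $p$ be the conditional
probability that $Y_j=1$, and let $\mu^a$ be the value of $\mu_{j+1}$ when
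$Y_j=a$. Then $\mu_j=(1-p)\mu^0+p\sT_{d_jX_j}\mu^1$. The left side
of~\eqref{eq:drop} equals
$$\frac{v_j}{4}\E_{X_j}\|\mu^0-\sT_{d_jX_j}\mu^1\|_2^2
\geq\frac{\sigma_j}{16}\big(\|\mu^0-\mu^1\|_2+\|\mu^0-\sT_{d_j}\mu^1\|_2\big)^2,$$
where we used~\eqref{eq:cs}. The sum in parentheses is at least
$\|\mu^a-\sT_{d_j}\mu^a\|_2$ for both values of $a$. Since
$\|\mu_j\|_\infty\leq\max_a\|\mu^a\|_\infty$, inequality~\eqref{eq:nash}
implies~\eqref{eq:drop}. Summing over $j$,
$$\E\sum_j\sigma_j\|\mu_j\|_\infty^3\leq128 .$$

The difference $Z-S_j$ is determined by $(X,Y_{<j})$, and so
$\Pr[\cE\mid X,Y_{<j}]\leq\|\mu_j\|_\infty$. Stop at the first $j$ with
$\|\mu_j\|_\infty<\eps$. The probability that such a $j$ exists and $\cE$
holds is then at most $\eps$. If there is no such $j$ and $V>L$, then
$\sum_j\sigma_j\|\mu_j\|_\infty^3\geq\eps^3L$. Apply Markov's inequality.
\end{proof}

\subsection{Counting Surprises}

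Let $0<\tau\leq\frac1{16}$ be a parameter. Call the coordinate $j$
\emph{$Y$-sparse} if $v_j\leq\tau^2$ and $w_j\geq1-4\tau$. Call it
\emph{$X$-sparse} if $w_j\leq\tau^2$ and $v_j\geq1-4\tau$. These two
conditions exclude each other, and depend only on the state.

In a $Y$-sparse coordinate, given the state, the probability that $X_j=1$ is
within $\sqrt\tau$ of $\frac12$. The less likely value of $Y_j$ has
probability
\begin{equation}\label{eq:gamma}
\gamma\leq v_j/2\leq\min\{\sigma_j,\tau\}.
\end{equation}
If $Y_j$ takes this value, we say that there is a \emph{surprise} at $j$.
Surprises in $X$-sparse coordinates are defined symmetrically. Let $N_j$ be
the number of surprises in coordinates $j,\ldots,n$, and let $N=N_1$.

The next lemma says that when $V$ is bounded, the entropy in excess of $n$ is
carried by the surprises, at about $\log n$ bits each at most.

\begin{lemma}\label{lem:count}
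For $0<\eps<\frac12$, with probability at least $1-4\eps$,
$$\log(|A||B|)\leq n+N\log(n/\eps)+V/\tau^4+4\log(1/\eps).$$
In addition, $\Pr[V\leq L,\ N>R]\leq2L/R$ for all $L,R>0$.
\end{lemma}

\begin{proof}
Fix $X$, and let $P_j$ be as in the proof of Lemma~\ref{lem:renyi}, so that
$\log|B|=\sum_j\log(1/P_j)$. Let $J$ be the set of coordinates that are not
$Y$-sparse. Whether $j\in J$ is determined by $Y_{<j}$, and
$\E[P_j^{-1/2}\mid Y_{<j}]=(1+\sqrt{v_j})^{1/2}$. Therefore
$\prod_{j\in J}(P_j(1+\sqrt{v_j}))^{-1/2}$ has mean one. Except with
probability $\eps$,
$$\sum_{j\in J}\log(1/P_j)\leq\sum_{j\in J}\log(1+\sqrt{v_j})+2\log(1/\eps).$$
By the union bound, except with probability $\eps$, every $j$ satisfies
$\log(1/P_j)\leq\log(n/\eps)$. In a $Y$-sparse coordinate without a surprise,
$\log(1/P_j)\leq2\gamma\leq2\sigma_j$.

The symmetric estimates hold for $\log|A|$. Add the two bounds coordinate by
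coordinate. A sparse coordinate contributes at most $1+2\sigma_j$, plus
$\log(n/\eps)$ if it has a surprise. Any other coordinate contributes
$\log((1+\sqrt{v_j})(1+\sqrt{w_j}))$. If $\min\{v_j,w_j\}\leq\tau^2$, then
$\max\{v_j,w_j\}<1-4\tau$, and the contribution is at most
$\log((1+\tau)(2-2\tau))\leq1$. Otherwise it is at most
$2\leq1+\sigma_j/\tau^4$. This proves the first statement.

For the second, count only the surprises in $Y$-sparse coordinates $j$ with
$\sum_{h\leq j}\sigma_h\leq L$. This condition is determined by $(X,Y_{<j})$,
so by~\eqref{eq:gamma} the expected count is at most $L$. The same holds for
$X$-sparse coordinates with $\sum_{h\geq j}\sigma_h\leq L$. When $V\leq L$,
all surprises are counted. Markov's inequality completes the proof.
\end{proof}

\subsection{A Potential Function}

\begin{lemma}\label{lem:potential}
For all integers $1\leq r\leq R$,
$$\Pr[\cE,\ r\leq N\leq R]\leq\rho_r+65(R+2)\tau^{1/4}.$$
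\end{lemma}

\begin{proof}
We work in the real Hilbert space $\ell^2(\Z\times\{0,\ldots,R\})$. The
translations $\sT_d$ act on the first variable. Let $\sM_d=(I+\sT_d)/2$, and
let $\sU f(k,t)=f(k,t-1)$, where $f(k,-1)=0$. These operators are commuting
contractions. Write $(r-t)_+=\max\{r-t,0\}$, and define
$$\Psi(f)=\sum_{t=0}^R\sup\big|\sM_{e_1}\cdots\sM_{e_{(r-t)_+}}f(k,t)\big|,$$
where each supremum is over $k\in\Z$ and non-zero integers $e_1,e_2,\ldots$.
This is a translation invariant seminorm, and
$\Psi(f)\leq\sqrt{R+1}\,\|f\|_2$. For $d\neq0$, term $t$ of
$\Psi(\sU\sM_df)$ is at most term $t-1$ of $\Psi(f)$, so
$\Psi(\sU\sM_df)\leq\Psi(f)$.

We smooth $\Psi$ by passing to its Moreau envelope~\cite{Moreau}. With
$K=\tau^{-1/4}$, let
$$\Phi(f)=\inf_g\big(\Psi(g)+K\|f-g\|_2^2\big).$$
It has the following properties.
\begin{enumerate}
\item[(a)] $\Psi-\frac{R+1}{4K}\leq\Phi\leq\Psi$.
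\item[(b)] $\Phi$ is convex and translation invariant, and
$\Phi(\sU\sM_df)\leq\Phi(f)$ for $d\neq0$.
\item[(c)] $\E\Phi(f)\leq\Phi(\E f)+K\E\|f-\E f\|_2^2$ for a random $f$.
\item[(d)] $\Phi(f+h)\leq\Phi(f)+K(2\|f\|_2\|h\|_2+\|h\|_2^2)$.
\end{enumerate}
Property (a) holds because $\Psi$ is $\sqrt{R+1}$-Lipschitz, and (b) is
inherited from $\Psi$. For (c) and (d), use the same $g$ on both sides. In
(d) we may assume that $\|f-g\|_2\leq\|f\|_2$, as any other $g$ is worse than
$g=0$.

Define the random vectors
$$f_j(k,t)=\Pr[S_j=k,\ N_j=t\mid X_{\geq j},Y_{<j}].$$
The vector $f_{n+1}$ is a unit mass at $(b(Y),0)$, so Erd\H{o}s's theorem
gives $\Psi(f_{n+1})\leq\rho_r$. At the other end,
$\E\Psi(f_1)\geq\Pr[\cE,\ r\leq N\leq R]$. We show that $\Phi$ barely
increases on the way from $f_{n+1}$ to $f_1$.

Condition on the state at $j$. Let $f^a$ be the value of $f_{j+1}$ when
$Y_j=a$, or zero if $Y_j=a$ is impossible. Then
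$$f_j=\sum_{a\in\{0,1\}}\Pr[Y_j=a]\,\sU^{\chi(X_j,a)}\,\sT_{d_jX_ja}f^a,$$
where $\chi\in\{0,1\}$ indicates a surprise. Still conditioning on the state,
let
$$\Delta_j=\E\big[\|f_{j+1}\|_2^2-\|f_j\|_2^2\big],\qquad
\eta_j=\Pr[\text{surprise at }j,\ N_{j+1}\leq R].$$
By convexity, each value of $X_j$ contributes a non-negative amount to
$\Delta_j$. We claim that
\begin{equation}\label{eq:step}
\E[\Phi(f_j)-\Phi(f_{j+1})]\leq64K\sqrt\tau\,(\eta_j+\Delta_j).
\end{equation}
If $j$ is not sparse, the left side is at most zero by (b).

\emph{Suppose that $j$ is $Y$-sparse.} Let $g$ and $h$ be the vectors $f^a$
for the likely and the unlikely value of $Y_j$, and let $\gamma$ be the
probability of the latter. Up to a translation,
$f_j=(1-\gamma)g+\gamma\sU\sT_{eX_j}h$, for a fixed $e\in\{\pm d_j\}$. Also,
$\eta_j=\gamma\|h\|_1\geq\gamma\|h\|_2^2$. Since $X_j$ is nearly unbiased,
$\bar h=\E_{X_j}\sT_{eX_j}h$ satisfies
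$\|\bar h-\sM_eh\|_2\leq2\sqrt\tau\|h\|_2$. By (d) and (b),
$$\Phi(\sU\bar h)\leq\Phi(h)+8K\sqrt\tau\|h\|_2^2 .$$
By (c), convexity and $\gamma\leq\tau$,
\begin{align*}
\E\Phi(f_j)&\leq\Phi\big((1-\gamma)g+\gamma\sU\bar h\big)+K\gamma^2\|h\|_2^2\\
&\leq(1-\gamma)\Phi(g)+\gamma\Phi(h)+9K\sqrt\tau\,\eta_j .
\end{align*}
This gives~\eqref{eq:step}.

\emph{Suppose that $j$ is $X$-sparse.} Let $a$ be the likely value of $X_j$,
let $\gamma=\Pr[X_j\neq a]\leq\tau$, and let $p=\Pr[Y_j=1]$. Put $g=f^0$,
$h=\sT_{d_ja}f^1$ and $\bar f=(1-p)g+ph$. By (b),
$\Phi(\bar f)\leq\E\Phi(f_{j+1})$. When $X_j=a$ we have $f_j=\bar f$. Hence
$$\Delta_j\geq(1-\gamma)p(1-p)\|g-h\|_2^2\geq\tfrac1{16}\|g-h\|_2^2,\qquad
\eta_j=\gamma\|\bar f\|_1\geq\gamma\|\bar f\|_2^2 .$$
When $X_j\neq a$ we have $f_j=\sU((1-p)g+p\sT_eh)$ with $e\in\{\pm d_j\}$, and
$$(1-p)g+p\sT_eh-\sM_e\bar f
=(1-p)(g-\bar f)+p\sT_e(h-\bar f)+(p-\tfrac12)(\sT_e\bar f-\bar f).$$
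The norm of this vector is at most $y=\|g-h\|_2+2\sqrt\tau\|\bar f\|_2$. So,
when $X_j\neq a$, properties (d) and (b) give
\begin{align*}
\Phi(f_j)-\Phi(\bar f)\leq K\big(2\|\bar f\|_2\,y+y^2\big)
&\leq K\big(\sqrt\tau\|\bar f\|_2^2+2y^2/\sqrt\tau\big)\\
&\leq K\big(17\sqrt\tau\|\bar f\|_2^2+4\|g-h\|_2^2/\sqrt\tau\big).
\end{align*}
Multiplying by $\gamma\leq\tau$ yields~\eqref{eq:step}.

Now remove the conditioning. The sum $\E\sum_j\Delta_j$ telescopes, and is at
most one. At most $R+1$ surprises have $N_{j+1}\leq R$, so
$\E\sum_j\eta_j\leq R+1$. Summing~\eqref{eq:step} and using (a),
\[\E\Psi(f_1)\leq\rho_r+64K\sqrt\tau(R+2)+\frac{R+1}{4K}
\leq\rho_r+65(R+2)\tau^{1/4}.\qedhere\]
\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $0<\eps<\frac12$. Set $L=128/\eps^4$ and
$R=\max\{r,\lceil2L/\eps\rceil\}$, and choose $\tau$ so that
$65(R+2)\tau^{1/4}\leq\eps$. Suppose that $|A||B|\geq Cn^{r-1}2^n$, where
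$$\log C>L/\tau^4+(r+3)\log(1/\eps).$$
The inequality in Lemma~\ref{lem:count} fails whenever $V\leq L$ and $N<r$.
By Lemmas~\ref{lem:large}, \ref{lem:count} and~\ref{lem:potential},
\begin{align*}
\Gamma&\leq\Pr[\cE,\ V>L]+\Pr[V\leq L,\ N<r]\\
&\qquad+\Pr[V\leq L,\ N>R]+\Pr[\cE,\ r\leq N\leq R]\\
&\leq2\eps+4\eps+\eps+(\rho_r+\eps).
\end{align*}
Replace $\eps$ by $\eps/8$.
\end{proof}

\section{Unstructured Two-Cubes}\label{sec:halasz}

We return to~\eqref{eq:star}, and estimate the expectation over $\theta$ by
Hal\'asz's level set argument~\cite{Halasz}, as is also done in~\cite{RY}.
The new point is that the truncation in $\omega$ costs only a lower order
term.

\begin{lemma}\label{lem:levels}
Let $(a_j)_{j\in J}$ be weights in $[0,a]$ with sum $W>0$, and let
$D'(\theta)=\sum_{j\in J}a_j\omega(d_j\theta)^2$. For every $\ell\geq1$,
$$\E_\theta e^{-\kappa D'(\theta)}\leq
CE_\ell(J)\Big(\frac aW\Big)^{2\ell}\Big(\frac1{\sqrt W}+\frac1{\nu^4W}\Big)
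+e^{-\nu^4W/C},$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $|\cdot|$ for the uniform probability measure on $\R/2\pi\Z$. Let
$$\Omega=\Big\{\theta:\sum_{j\in J}a_j\cos(d_j\theta)\geq W/2\Big\},\qquad
\Theta_t=\{\theta:D'(\theta)\leq t\}.$$
The sum $\sum_j2a_j\cos(d_j\theta)$ has mean zero, and its $2\ell$-th moment is
at most $a^{2\ell}E_\ell(J)$. So $|\Omega|<1$ and
$|\Omega|\leq E_\ell(J)(a/W)^{2\ell}$.

For all $\psi_1,\ldots,\psi_k$,
$$1-\cos(\psi_1+\cdots+\psi_k)\leq\Big(\frac k2+\frac2{\nu^4}\Big)\sum_h\omega(\psi_h)^2 .$$
If $\|\psi_h\|\leq\nu^2$ for all $h$, this follows from
$1-\cos\psi\leq\|\psi\|^2/2$ and Cauchy--Schwarz. Otherwise, the right side is
at least two. For $0<t\leq\nu^4W/8$, let
$$k=\Big\lfloor\min\Big\{\sqrt{\frac{W}{2t}},\frac{\nu^4W}{8t}\Big\}\Big\rfloor\geq1 .$$
Then $(k/2+2/\nu^4)kt\leq W/2$, so the $k$-fold sumset of $\Theta_t$ is
contained in $\Omega$. Kneser's theorem~\cite{Kneser} states that non-empty
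compact subsets $S,S'$ of the circle satisfy $|S+S'|\geq\min\{1,|S|+|S'|\}$.
Since $|\Omega|<1$, it follows that
$$|\Theta_t|\leq\frac{|\Omega|}{k}
\leq2|\Omega|\Big(\sqrt{\frac{2t}{W}}+\frac{8t}{\nu^4W}\Big).$$
Insert this in
$\E_\theta e^{-\kappa D'(\theta)}=\int_0^\infty\kappa e^{-\kappa t}|\Theta_t|\,\mathrm{d}t$.
Use $|\Theta_t|\leq1$ for $t>\nu^4W/8$, and recall that $\kappa\geq1/256$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halasz}]
Suppose that $|A||B|\geq2^n\binom nr$, and fix $\ell$. Set
$$M=\frac{E_\ell([n])}{r^{2\ell+1/2}},\qquad
L=1+\ln\Big(1+\frac r\ell\Big),\qquad\nu=\frac1{2L}.$$
The $r^\ell$ sums $d_{j_1}+\cdots+d_{j_\ell}$ with indices in $[r]$ take at
most $\binom{r+\ell}{\ell}\leq e^{\ell L}$ values. By Cauchy--Schwarz,
$E_\ell([n])\geq r^{2\ell}e^{-\ell L}$. As $r\leq\binom{r+\ell}{\ell}$, we get
$M\geq e^{-2\ell L}$.

By Lemma~\ref{lem:V}, we have $V\geq r$ except with probability
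$\sqrt{8r}\,e^{-r/96}$. When $V\geq r$, apply Lemma~\ref{lem:levels} with
$a_j=\sigma_j$ and $a=1$. Since $\nu^{-4}=O(\sqrt r)$,
inequality~\eqref{eq:star} gives
$$\Gamma^{q^2}=O\big(M+e^{-cr/L^4}\big)$$
for an absolute $c>0$. Moreover,
$$e^{-cr/L^4}\leq M\exp\Big(\ell\Big(2L-c\,\frac{e^{L-1}-1}{L^4}\Big)\Big),$$
and the coefficient of $\ell$ is bounded from above for $L\geq1$. So
$\Gamma^{q^2}\leq C^\ell M$ for an absolute $C$. If $\Gamma\leq M$ we are
done. Otherwise $\Gamma\geq e^{-2\ell L}$, and $q^2-1\leq3\nu$ implies
$\Gamma\leq e^{3\ell}\Gamma^{q^2}\leq(e^3C)^\ell M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sidon}]
Suppose that $|A||B|\geq2^{n+m}$. Then $m\leq n$, and we may assume that $n$
is large. Set $s=\nu=1/\ln n$. By Lemma~\ref{lem:renyi}, except with
probability $2^{-sm/2}$,
$$\sum_jG_s(\sigma_j)\geq\tfrac12sm\ln2 .$$
Fix $X$ and $Y$ for which this holds. If $\sigma=4p(1-p)\geq1/n$ with
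$p\leq\frac12$, then $p^{-s}=O(1)$, and so
$$G_s(\sigma)\leq p(p^{-s}-1)+(1-p)\big((1-p)^{-s}-1\big)
=O\big(s\sigma\ln(2/\sigma)\big).$$
In particular, the coordinates with $\sigma_j<1/n$ contribute at most
$nG_s(1/n)=O(s\ln n)$ to the sum. For $1\leq h\leq1+\log n$, let
$J_h=\{j:2^{-h}<\sigma_j\leq2^{1-h}\}$. It follows that
$\sum_hh2^{-h}|J_h|\geq cm$ for an absolute $c>0$. Hence some $h$ satisfies
$$W:=2^{-h}|J_h|\geq\frac{cm}{2h^3}\geq\nu^{-8}.$$
Apply Lemma~\ref{lem:levels} to $J_h$, with all weights equal to $2^{-h}$.
Since $D\geq D'$,
$$\E_\theta e^{-\kappa D(\theta)}
\leq2CK2^{-h\ell}W^{-\ell-1/2}+e^{-(\ln n)^4/C}=O_{\ell,K}(m^{-\ell-1/2}).$$
The probability $2^{-sm/2}$ is smaller than any fixed power of $1/n$,
so~\eqref{eq:star} gives $\Gamma^{q^2}=O_{\ell,K}(m^{-\ell-1/2})$. The
exponent $q^2$ costs only a constant factor, because $m^\nu\leq e$.
\end{proof}

\appendix

\section{R\'enyi Entropy of a Bit}\label{sec:app}

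\begin{proof}[Proof of Claim~\ref{clm:G}]
By continuity, it is enough to work in $(0,1)$. Let $a=1-s$, and write
$p=e^{-t}/(2\cosh t)$ with $t>0$. Then $v=4p(1-p)=1/\cosh^2t$ decreases with
$t$, and
$$G_s(v)=\ln(2\cosh at)-a\ln(2\cosh t).$$
Differentiating,
$$vG_s'(v)=\frac a2\Big(1-\frac{\tanh at}{\tanh t}\Big),\qquad
G_s'(v)=\frac a2\cdot\frac{\cosh^2t\,\sinh st}{\cosh at\,\sinh t}>0 .$$
So $G_s$ is increasing. Since $s\coth st\geq1/t$ and $a\tanh at\leq\tanh t$,
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\ln G_s'(v)
&=2\tanh t+s\coth st-a\tanh at-\coth t\\
&\geq\frac1t+\tanh t-\coth t=\frac1t-\frac{2}{\sinh2t}>0 .
\end{align*}
Thus $G_s'$ decreases with $v$, and $G_s$ is concave.

Finally,
$$\frac{\mathrm{d}}{\mathrm{d}t}\ln\frac{\tanh at}{\tanh t}
=\frac{2a}{\sinh2at}-\frac{2}{\sinh2t}>0,$$
so $vG_s'(v)$ increases with $v$. Equivalently, $g(u)=G_s(e^{-u})$ is convex
on $[0,\infty)$. Therefore $g(u)+g(u')\leq g(0)+g(u+u')$ for all $u,u'\geq0$.
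As $g(0)=s\ln2$, this is the required inequality.
\end{proof}

\end{document}
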